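\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sep}{^{\mathrm{sep}}}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\step}[1]{\par\medskip\noindent$\bullet$\ \ \textbf{#1}}

\begin{document}

\title[The Stability Theorem by Tsen's method]
{The Generalized Stability Theorem:\\ A proof by Tsen's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kuhlmann's Generalized Stability Theorem,
according to which a valued function field without transcendence defect
over a defectless field is defectless. The main step is a count of
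equations and unknowns, as in the proof of Tsen's theorem. It works at
once in every rank, characteristic and transcendence degree, and it uses
no normal forms, nonarchimedean analysis or model theory. The versions
for inseparably defectless and separably defectless fields are proved as
well.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Main Theorem}
This paper is concerned with the absence of defect in finite extensions
of valued function fields. Valuations are Krull valuations of arbitrary
rank, and equivalent ones are identified. We write $vK$ and $Kv$ for the
value group and the residue field of $(K,v)$, and $av$ for the residue of
$a$. Given a finite extension $L|K$, we set
\[
S(L|K,v)\;:=\;\sum_{w}\,(wL:vK)\,[Lw:Kv]\,,
\]
where $w$ runs through the extensions of $v$ to $L$. In this notation,
the \textbf{fundamental inequality} reads
\begin{equation}\label{fund}
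S(L|K,v)\;\leq\;[L:K]\,.
\end{equation}
When the two sides agree, $(K,v)$ is \textbf{defectless in} $L$. The
field $(K,v)$ is \textbf{defectless}, \textbf{inseparably defectless} or
\textbf{separably defectless} if this happens for all finite, all finite
purely inseparable or all finite separable extensions, respectively.

By a \textbf{valued function field} $(F|K,v)$ we mean a finitely
generated field extension together with a valuation on $F$. It is
\textbf{without transcendence defect} if
\[
\trdeg F|K\;=\;\dim_{\Q}\,(vF/vK)\otimes\Q\;+\;\trdeg Fv|Kv\,.
\]
Our aim is a simple proof of the following theorem of F.-V.~Kuhlmann
\cite[Theorem~1.1]{K1}.

\begin{theorem}[Generalized Stability Theorem]\label{main}
For every valued function field $(F|K,v)$ without transcendence defect,
the following assertions hold.
\begin{enumerate}
\item[a)] $(F,v)$ is defectless whenever $(K,v)$ is.
\item[b)] $(F,v)$ is inseparably defectless whenever $(K,v)$ is.
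\item[c)] $(F,v)$ is separably defectless whenever $(K,v)$ is, provided
that $vK$ is cofinal in $vF$.
\end{enumerate}
\end{theorem}

The first results of this kind, for complete ground fields of rank $1$,
are due to Grauert and Remmert \cite{GR} and to Gruson \cite{G}; see
\cite[\S5.3.2]{BGR}. Starting from their analytic methods, Ohm \cite{O}
treated the case $\trdeg F|K=\trdeg Fv|Kv$. Kuhlmann obtains the general
theorem by reducing to algebraically closed ground fields, transcendence
degree $1$ and rank $1$, and then by ramification theory to extensions of
degree $p$. For these he constructs Artin--Schreier and Kummer normal
forms in four separate cases. Temkin's proof for analytic fields
\cite[\S6]{Te} also rests on a study of extensions of degree $p$. Ducros,
Hrushovski, Loeser and Ye \cite[Appendix~A]{DHLY} prove assertion a) by
the model theory of algebraically closed valued fields.

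From Kuhlmann's proof we keep only the elementary reduction to a rational
function field $F$ over an algebraically closed field $K$. The rest is
replaced by a count, which is easiest to see in a special case. Let
$F=K(x)$ with $vx\notin vK$, and let $E|F$ be an extension of degree $n$
to which $v$ extends uniquely, with $vE=vF$. The norm of a non-zero
$z\in E$ has value $n\,vz$. So if this norm is a polynomial in $x$, then
it contains a monomial whose exponent is divisible by $n$. Now let the
coordinates of $z$ in a suitable basis be polynomials of degree $<m$.
Then $z$ depends on $nm$ unknowns, and its norm is a polynomial of degree
$<n(m+\delta)$, with $\delta$ independent of $m$. It takes only
$m+\delta$ homogeneous equations to remove all exponents divisible by
$n$. These equations have no non-trivial solution in the algebraically
closed field $K$. Hence $nm\leq m+\delta$ for all $m$, that is, $n=1$. To
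allow for several extensions of $v$, we shall use the other coefficients
of the characteristic polynomial along with the norm.

This way of counting is the one by which Tsen \cite{Ts} and Lang \cite{L}
find zeros of forms over function fields. We know of no earlier
application of it to the Stability Theorem. Related ideas are the
comparison of linear spaces of functions with their reductions in the
theory of constant reduction (cf.\ \cite{D}, \cite{GMP}), and the
counting of values as lattice points in \cite{Ok}. Since we allow
non-linear equations, we need not know that a linear space of functions
has a valuation basis.

The count is carried out in Section~\ref{sectnormal}. The lemmas of
Sections~\ref{sectprel} and~\ref{sectins} are known in substance (cf.\
\cite{K1}, \cite{K2}, \cite{KN}). We prove all of them apart from the
textbook facts in Sections~\ref{sectfacts} and~\ref{sectforms}.
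Section~\ref{sectins} is not needed for assertion~a).

\subsection{Applications}
Theorem~\ref{main} is the tool by which ramification is eliminated in the
local uniformization of Abhyankar places \cite{KK}. It also enters the
model theory of tame fields \cite{K3} and the finiteness theorem for
tropical functions on skeleta \cite{DHLY}. As we prove it under the
original hypotheses, the present proof serves for all of these
applications.

\section{Preliminaries}\label{sectprel}

\subsection{Facts from general valuation theory}\label{sectfacts}
We write $\tilde K$ for the algebraic closure of $K$, $K\sep$ for its
separable closure, and $L.F$ for a compositum. A finite set
$\T=\{x_1,\dots,x_r,y_1,\dots,y_s\}$ in a valued extension of $(K,v)$
will be called \textbf{standard over} $K$ if the values $vx_i$ are
rationally independent over $vK$, and the $y_j$ have value $0$ and
residues algebraically independent over $Kv$. Besides (\ref{fund}), we
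use the following facts; see \cite{En} and \cite[Chapter~VI]{B}, in
particular \S10.3, Theorem~1 of the latter for (V3).

\begin{enumerate}
\item[(V1)] If $(L|K,v)$ is algebraic, then $vL/vK$ is a torsion group
and $Lv|Kv$ is algebraic. Thus $vK$ is cofinal in $vL$, and a set which
is standard over $K$ is standard over $L$.
\item[(V2)] If $L|K$ is normal, then $\Aut(L|K)$ acts transitively on
the extensions of $v$ from $K$ to $L$. So they all have the same
ramification index and inertia degree, and there is only one of them if
$L|K$ is purely inseparable.
\item[(V3)] A standard set $\T$ is algebraically independent over $K$.
The value of a polynomial in $K[\T]$ is the minimum of the values of its
terms, and
\[
vK(\T)=vK\oplus\Z vx_1\oplus\dots\oplus\Z vx_r\,,\qquad
K(\T)v=Kv(y_1v,\dots,y_sv)\,.
\]
\end{enumerate}
Two more facts will be used only in the proof of Lemma~\ref{sepfin}.
\begin{enumerate}
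\item[(V4)] Let $(L|K,v)$ be an extension. If $\alpha_i\in L^\times$ have
distinct values modulo $vK$, and $\beta_j\in L$ have value $0$ and
$Kv$-linearly independent residues, then
$v\sum c_{ij}\alpha_i\beta_j=\min v(c_{ij}\alpha_i\beta_j)$ for all
$c_{ij}\in K$.
\item[(V5)] A valued field $K$ is separably defectless if and only if its
henselization $K^h$ is \cite[(18.2)]{En}. The valuation of $K^h$ extends
uniquely to $\tilde K$, and $L^h=L.K^h$ for algebraic extensions $L|K$.
\end{enumerate}

\subsection{Zeros of forms}\label{sectforms}
Our only tool from outside valuation theory and field theory is the
following consequence of the projective dimension theorem
\cite[Chapter~I, Theorem~7.2]{H}.

\begin{lemma}\label{forms}
Over an algebraically closed field, a system of homogeneous polynomial
equations of positive degrees has a non-trivial solution if it has more
unknowns than equations.
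\end{lemma}

\subsection{The defect}
We record how the sum $S$ behaves in towers, under composition of
valuations, and in directed unions. For finite extensions $E|L$ and
$L|K$, the multiplicativity of ramification index and inertia degree
gives
\begin{equation}\label{tower}
S(E|K,v)\;=\;\sum_w\,(wL:vK)\,[Lw:Kv]\;S(E|L,w)\,,
\end{equation}
with $w$ running through the extensions of $v$ to $L$. Together with
(\ref{fund}), this yields:

\begin{lemma}\label{tow}
$(K,v)$ is defectless in $E$ if and only if it is defectless in $L$ and
every $(L,w)$ is defectless in $E$. In particular, the properties
``defectless'', ``inseparably defectless'' and ``separably defectless''
pass to finite, finite purely inseparable and finite separable
extensions, respectively.
\end{lemma}

If $u$ is a valuation on $Kv$, then the \textbf{composition} $v\circ u$
is the valuation on $K$ whose ring is the preimage of the ring of $u$
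under the residue map of $v$.

\begin{lemma}\label{comp}
If $(K,v\circ u)$ is defectless, then so is $(K,v)$.
\end{lemma}
\begin{proof}
Let $E|K$ be finite. The extensions of $v\circ u$ to $E$ are the
compositions $w\circ u'$, where $w$ extends $v$ to $E$ and $u'$ extends
$u$ to $Ew$. The ramification index of $w\circ u'$ is the product of
those of $w$ and $u'$, and its inertia degree is that of $u'$. Applying
(\ref{fund}) to the extensions $Ew|Kv$, we obtain
\[
[E:K]=S(E|K,v\circ u)=\sum_w\,(wE:vK)\,S(Ew|Kv,u)\leq S(E|K,v)\,.
\qedhere
\]
\end{proof}

\begin{lemma}\label{limit}
Take a finite extension $E|K$ and an algebraic extension $(M|K,v)$. There
is a finite subextension $M_0|K$ of $M|K$ such that for all fields $N$
between $M_0$ and $M$,
\[
[E.N:N]=[E.M:M]\quad\text{and}\quad S(E.N|N,v)\geq S(E.M|M,v)\,.
\]
\end{lemma}
\begin{proof}
A $K$-basis of $E$ contains an $M$-basis of $E.M$. The degrees agree as
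soon as $N$ contains the coordinates of the former basis with respect to
the latter.

For any two distinct extensions of $v$ from $M$ to $E.M$, choose an
element lying in just one of their valuation rings. For each extension
$w$, choose elements whose values represent the cosets of $w(E.M)$ modulo
$vM$, and elements whose residues form a basis of $(E.M)w|Mv$. If $M_0$
is large enough, then these finitely many elements lie in $E.N$. They
show that the restrictions of the $w$ to $E.N$ are distinct, with
ramification indices and inertia degrees over $N$ at least as large as
those of the $w$ over $M$.
\end{proof}

\section{Inseparably and separably defectless fields}\label{sectins}
This section contains the additional lemmas needed for assertions b) and
c) of Theorem~\ref{main}. All fields in it have characteristic $p>0$, and
$q$ denotes a power of~$p$.

\subsection{Inseparably defectless fields}

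\begin{lemma}\label{insbase}
If $K$ is perfect and $\T$ is standard over $K$, then $(K(\T),v)$ is
inseparably defectless.
\end{lemma}
\begin{proof}
A finite purely inseparable extension of $K(\T)$ lies in some
$K(\T^{1/q})$. This field has degree $q^{r+s}$ over $K(\T)$, and by (V3)
its ramification index is $q^r$ and its inertia degree is $q^s$. Now
apply Lemma~\ref{tow}.
\end{proof}

\begin{lemma}\label{insfin}
If $(K,v)$ is inseparably defectless and $(L|K,v)$ is finite, then
$(L,v)$ is inseparably defectless.
\end{lemma}
\begin{proof}
By Lemma~\ref{tow} we may assume that $L|K$ is separable. Take a finite
extension $E$ of $L$ within $L^{1/q}$, and set $M=K^{1/q}$. We have
$L^{1/q}=L.M$, since $L^{1/q}$ is both separable and purely inseparable
over $L.M$. The map $a\mapsto a^q$ carries $L.M|M$ isomorphically to
$L|K$, and the valuation ring of $M$ onto that of $K$. Hence
$S(L.M|M,v)=S(L|K,v)$. Lemma~\ref{limit} provides a finite subextension
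$N|K$ of $M|K$ with $E\subseteq L.N$ and $S(L.N|N,v)\geq S(L|K,v)$. As
$v$ extends uniquely to $N$ and $(K,v)$ is defectless in $N$, equation
(\ref{tower}) gives
\[
S(L.N|K,v)\;=\;[N:K]\,S(L.N|N,v)\;\geq\;[L.N:L]\,S(L|K,v)\,.
\]
By (\ref{fund}) and by (\ref{tower}) for the tower $L.N|L|K$, this forces
$S(L.N|L,w)=[L.N:L]$ for every $w$. So $(L,v)$ is defectless in $L.N$,
and thus in $E$.
\end{proof}

\subsection{Separably defectless fields}
An extension $(L|K,v)$ is \textbf{immediate} if $vL=vK$ and $Lv=Kv$.
Equivalently, for each $a\in L^\times$ there is $c\in K$ with
$v(a-c)>va$. This holds in particular if $K$ is dense in $L$.

\begin{lemma}\label{dense}
If $v$ is a non-trivial valuation on $\tilde K$, then $K\sep$ is dense in
$\tilde K$.
\end{lemma}
\begin{proof}
Take $0\ne a\in\tilde K$ and $q>1$ with $a^q\in K\sep$. For
$c\in K^\times$ with $vc>(q-1)va$, let $b\in K\sep$ be a root of the
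separable polynomial $X^q-cX-a^q$. Then $(b-a)^q=cb$. If $vb<va$, this
would give $vc=(q-1)vb<(q-1)va$. Hence $vb\geq va$ and
$q\,v(b-a)\geq vc+va$, which can be made arbitrarily large.
\end{proof}

\begin{lemma}\label{sepbase}
Let $(F|K,v)$ be an extension with $K$ separably closed and $vK$ cofinal
in $vF$. If $(\tilde K.F,v)$ is defectless, then $(F,v)$ is separably
defectless.
\end{lemma}
\begin{proof}
If $v$ is trivial on $K$, then it is trivial on $F$ and there is nothing
to show. Otherwise, take a finite separable extension $E|F$. Since
$\tilde K|K$ is purely inseparable, $[\tilde K.E:\tilde K.F]=[E:F]$, and
the extensions of $v$ to $E$ correspond bijectively to those to
$\tilde K.E$. For each of the latter, $vK$ is cofinal in the value group.
The elements of $\tilde K.E$ are finite sums $\sum c_iz_i$ with
$c_i\in\tilde K$ and $z_i\in E$, so Lemma~\ref{dense} shows that $E$ is
dense in $\tilde K.E$. Likewise, $F$ is dense in $\tilde K.F$. Therefore
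$S(E|F,v)=S(\tilde K.E|\tilde K.F,v)=[E:F]$.
\end{proof}

\begin{lemma}\label{sepfin}
If $(K,v)$ is separably defectless and $(L|K,v)$ is finite, then $(L,v)$
is separably defectless.
\end{lemma}
\begin{proof}
We may assume that $v$ is non-trivial and, by (V5), that $K=K^h$. By
Lemma~\ref{tow} and induction, we may also assume that $L=K(a)$ with
$a\notin K$ and $a^p\in K$. A finite separable extension of $L$ has the
form $N(a)$ with $N|K$ finite and separable, and $[N(a):L]=[N:K]$. Since
$v$ extends uniquely, (\ref{tower}) gives
\[
S(N(a)|L,v)\cdot S(L|K,v)\;=\;S(N(a)|N,v)\cdot[N:K]\,.
\]
The factors $S(L|K,v)$ and $S(N(a)|N,v)$ belong to purely inseparable
extensions of degree $p$, so each is $1$ or $p$. It therefore suffices to
show that if $N(a)|N$ is immediate, then so is $L|K$.

Assume that $N(a)|N$ is immediate. Given $\gamma\in vK$, choose
$b\in K\sep$ with $v(a-b)>\gamma$. By Lemma~\ref{tow}, $N$ is defectless
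in $N(b)$. So $N(b)|N$ has a basis of products $\alpha_i\beta_j$ as in
(V4), with $\alpha_1=\beta_1=1$. If $c\in N$ is the coordinate of $b$ at
the basis element $1$, then $v(b-c)\geq v(b-c')$ for all $c'\in N$. We
claim that $v(a-c)>\gamma$. Otherwise $v(a-b)>v(a-c)=v(b-c)$. As $N(a)|N$
is immediate, there is $c'\in N$ with $v(a-c')>v(a-c)$, and then
$v(b-c')>v(b-c)$, a contradiction.

The trace $\Tr$ of $N(a)|L$ restricts to the trace of $N|K$. It does not
decrease values, because conjugates have equal values. Fix $h\in N$ with
$\Tr h=1$, independently of $\gamma$. Then $\Tr(hc)\in K$ and
\[
v\bigl(a-\Tr(hc)\bigr)\;=\;v\Tr\bigl(h(a-c)\bigr)\;>\;vh+\gamma\,.
\]
Since $\gamma$ was arbitrary, $a$ lies in the closure of $K$. Thus $K$ is
dense in $K[a]=L$, and $L|K$ is immediate.
\end{proof}

\section{Normal extensions of rational function fields}\label{sectnormal}
In this section, $K$ is an algebraically closed field of any
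characteristic.

\subsection{The value-transcendental case}
The following result is the heart of the proof.

\begin{proposition}\label{count}
Let $v$ be a valuation on $F=K(x_1,\dots,x_d)$ such that
$vx_1,\dots,vx_d$ are rationally independent over $vK$. Then $(F,v)$ is
defectless.
\end{proposition}

By Lemma~\ref{tow} it is enough to consider a finite normal extension
$E|F$. Let $n$ be its degree and $v_1,\dots,v_g$ the extensions of $v$ to
$E$. We write $v$ for $v_1$ and set $e=(vE:vF)$. By (V2),
$S(E|F,v)\geq ge$, so it suffices to show that $n\leq ge$.

Since $vK$ is divisible, the group $\Lambda:=vE/vK$ is torsion free. By
(V3), its subgroup $vF/vK$ of index $e$ is free on the classes of
$vx_1,\dots,vx_d$. Using these as a basis, we may write
\[
\Z^d\;\subseteq\;\Lambda\;\subseteq\;\Q^d\,.
\]
Then the value of a term $cx^\nu=c\,x_1^{\nu_1}\cdots x_d^{\nu_d}$ with
$c\in K^\times$ has class $\nu$ in $\Lambda$. As $\Lambda$ consists of
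$e$ cosets of $\Z^d$,
\begin{equation}\label{points}
\#\bigl(\Lambda\cap[0,k)^d\bigr)\;=\;e\,k^d
\qquad\text{for every integer }k\geq1\,.
\end{equation}
We abbreviate $K[x]=K[x_1,\dots,x_d]$ and set
$J:=\{n/g,\,2n/g,\,\dots,\,n\}$.

\begin{lemma}\label{monomial}
Take $z\in E^\times$, and assume that its characteristic polynomial
$X^n+a_1X^{n-1}+\dots+a_n$ with respect to $E|F$ has coefficients in
$K[x]$. Then for some $j\in J$, the polynomial $a_j$ has a non-zero term
$cx^\nu$ with $\nu\in j\Lambda$.
\end{lemma}
\begin{proof}
Let $G=\Aut(E|F)$. The roots of the characteristic polynomial are the
elements $\sigma z\in E$, $\sigma\in G$, each counted $n/|G|$ times. By
(V2), each $v_i$ occurs $|G|/g$ times among the valuations
$v\circ\sigma$. So the values of the $n$ roots are $v_1z,\dots,v_gz$,
each counted $n/g$ times. Let $\gamma\in vE$ be the least of these values
and $j$ the number of roots of value $\gamma$. Then $j\in J$.

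Up to sign, $a_j$ is the sum of all products of $j$ of the $n$ roots.
Exactly one of these products has value $j\gamma$, and all others have
larger value. Hence $va_j=j\gamma$. By (V3), some term $cx^\nu$ of $a_j$
has value $j\gamma$, and so $\nu\in j\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{count}]
Choose a basis $b_1,\dots,b_n$ of $E|F$, and let $B_i$ be the matrix of
multiplication by $b_i$ in this basis. Multiplying all $b_i$ by a common
denominator of the entries, we achieve that all $B_i$ have entries in
$K[x]$. Let $\delta\geq0$ be an integer which bounds their degrees.

Fix $m\geq1$ and take $nm^d$ unknowns $t_{i\mu}$, where $1\leq i\leq n$
and $\mu\in\{0,\dots,m-1\}^d$. The entries of the matrix
\[
B(t)\;=\;\sum_{i,\mu}t_{i\mu}\,x^\mu B_i
\]
are linear forms in $t$ and have degree $<m+\delta$ in each of
$x_1,\dots,x_d$. So the coefficient of $X^{n-j}$ in its characteristic
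polynomial can be written as
\[
\sum_\nu P_{j\nu}(t)\,x^\nu\,,\qquad
\nu\in\Z^d\cap\bigl[0,\,j(m+\delta)\bigr)^d\,,
\]
where each $P_{j\nu}\in K[t]$ is zero or homogeneous of degree $j$.
Consider the system
\begin{equation}\label{system}
P_{j\nu}(t)=0\qquad\text{for all $j\in J$ and all of the above $\nu$
which lie in $j\Lambda$.}
\end{equation}
Here $\nu/j\in\Lambda\cap[0,m+\delta)^d$, and $J$ has $g$ elements. By
(\ref{points}), the system consists of at most $ge(m+\delta)^d$
equations.

A non-trivial solution $t$ of (\ref{system}) in $K$ would give an element
$z=\sum t_{i\mu}x^\mu b_i$ of $E$, which is non-zero because the
$x^\mu b_i$ are $K$-linearly independent. Multiplication by $z$ has the
matrix $B(t)$, so $z$ would contradict Lemma~\ref{monomial}. Hence there
is no such solution, and Lemma~\ref{forms} yields
\[
n\,m^d\;\leq\;ge\,(m+\delta)^d\,.
\]
Dividing by $m^d$ and letting $m$ tend to infinity, we obtain $n\leq ge$.
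\end{proof}

\subsection{The general case}
Generators with transcendental residues need no separate analysis, since
we can refine the valuation.

\begin{corollary}\label{algcl}
If $\T$ is standard over the algebraically closed field $K$, then
$(K(\T),v)$ is defectless.
\end{corollary}
\begin{proof}
Write $\T=\{x_1,\dots,x_r,y_1,\dots,y_s\}$. By (V3), $K(\T)v$ is the
rational function field $Kv(y_1v,\dots,y_sv)$. Let $u$ be the valuation
on it which assigns to a polynomial its lexicographically least exponent
in $\Z^s$, and set $w=v\circ u$.

Suppose that $w(cx^\mu y^\nu)=0$ with $c\in K^\times$, $\mu\in\Z^r$ and
$\nu\in\Z^s$. Then $v(cx^\mu y^\nu)=0$, whence $\mu=0$ and $vc=0$.
Further, $\nu=u\bigl((cy^\nu)v\bigr)=0$. This shows that the $w$-values
of all $r+s$ elements of $\T$ are rationally independent over $wK$. By
Proposition~\ref{count}, $(K(\T),w)$ is defectless, and by
Lemma~\ref{comp}, so is $(K(\T),v)$.
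\end{proof}

\section{Proof of the Generalized Stability Theorem}
We prove the three assertions together. For fields of characteristic
$0$, assertion b) is trivial and c) is contained in a). So in cases b)
and c) we assume that $K$ has positive characteristic.

In case a), every algebraic extension will be called \textbf{admissible}.
In case b) we reserve this word for purely inseparable extensions, and in
case c) for separable ones. In each case, admissibility is preserved
under base change and under passage to the normal hull. We write $K^*$
for the maximal admissible extension of $K$, that is, its algebraic
closure, perfect hull or separable closure. A valued field is
\textbf{$*$-defectless} if it is defectless in all of its finite
admissible extensions.

\step{Reduction to rational function fields.}

\begin{lemma}
Theorem~\ref{main} follows from:

\smallskip\noindent
\textup{\textbf{(R1)}}\ \ Let $(K,v)$ be $*$-defectless and $\T$ standard
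over $K$. In case c), assume that $vK$ is cofinal in $vK(\T)$. Then
$(K(\T),v)$ is $*$-defectless.
\end{lemma}
\begin{proof}
Since $(F|K,v)$ is without transcendence defect, $F$ contains a standard
set $\T$ with $\trdeg F|K$ elements. By (V3) it is a transcendence basis,
so $F|K(\T)$ is finite. By (R1), $(K(\T),v)$ is $*$-defectless. This
property passes to $F$ by Lemma~\ref{tow} in case a), by
Lemma~\ref{insfin} in case b), and by Lemma~\ref{sepfin} in case~c).
\end{proof}

\step{Reduction to the ground field $K^*$.}

\begin{lemma}
Assertion \textup{(R1)} follows from:

\smallskip\noindent
\textup{\textbf{(R2)}}\ \ Assertion \textup{(R1)} holds when $K=K^*$.
\end{lemma}
\begin{proof}
Take $K$ and $\T$ as in (R1), set $F=K(\T)$, and extend $v$ to
$\tilde F$. By Lemma~\ref{tow} it suffices to show that $(F,v)$ is
defectless in every finite normal admissible extension $E$.

By (V1), $\T$ is standard over $K^*$, and in case c), $vK^*$ is cofinal
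in $vK^*(\T)$. So (R2) shows that $(K^*(\T),v)$ is defectless in $K^*.E$.
By Lemma~\ref{limit}, there is a finite normal subextension $L|K$ of
$K^*|K$ such that $(L(\T),v)$ is defectless in $L.E$. Both $L(\T)$ and
$L.E$ are normal over $F$. By (V2), every extension of $v$ from $F$ to
$L(\T)$ is therefore obtained from the given one by an automorphism of
$L.E|F$, which maps $L(\T)$ onto itself. Hence $L(\T)$ is defectless in
$L.E$ with respect to each of these extensions.

Next, we show that $(F,v)$ is defectless in $L(\T)$. Every automorphism
of $L|K$ extends to one of $L(\T)|F$. So by (V2), every extension $w$ of
$v$ from $K$ to $L$ is the restriction of an extension $w'$ of $v$ from
$F$ to $L(\T)$. By (V1) and (V3),
\[
(w'L(\T):vF)=(wL:vK)\quad\text{and}\quad[L(\T)w':Fv]=[Lw:Kv]\,.
\]
Since $(K,v)$ is defectless in $L$, it follows that
\[
S(L(\T)|F,v)\;\geq\;S(L|K,v)\;=\;[L:K]\;=\;[L(\T):F]\,.
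\]
Now Lemma~\ref{tow} shows that $(F,v)$ is defectless in $L.E$, and
consequently in $E$.
\end{proof}

It remains to verify (R2). In case a), it is Corollary~\ref{algcl}. In
case b), it is Lemma~\ref{insbase}. In case c), $(\tilde K(\T),v)$ is
defectless by Corollary~\ref{algcl}, so $(K(\T),v)$ is separably
defectless by Lemma~\ref{sepbase}. Theorem~\ref{main} is proved. \qed

\end{document}
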